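\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amsthm,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\tmu}{\textsf{tree}\text{-}\mu}
\newcommand{\tw}{\textsf{tw}}
\newcommand{\Kh}[1]{\widehat{K}_4^{(#1)}}
\newcommand{\Oh}{\mathcal{O}}

\title{Induced matching treewidth in 2-connected graphs\\ with a forbidden induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

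\begin{document}
\maketitle

\begin{abstract}
Mitsou, Rz\k{a}\.zewski, and Stamoulis determined, up to one infinite family, for which graphs $H$ the 2-connected $H$-induced-minor-free graphs have bounded induced matching treewidth. They conjectured that the remaining graphs $\Kh{q}$ give bounded cases. We prove this conjecture with a bound linear in $q$, which is optimal up to a constant factor. This completes the dichotomy for 2-connected graphs.

We also show that if the minimum degree is at least 3, then one can exclude a larger graph, consisting of $q$ copies of $K_4$ that share an edge, and still get a linear bound. This yields full dichotomies for 3-, 4-, and 5-connected graphs and, for planar $H$, for every connectivity. It also improves the known bound for graphs of minimum degree at least 2 that exclude a windmill from cubic to linear.

As a consequence, we obtain new polynomial-time algorithms and new classes with dominated balanced separators.
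\end{abstract}

\section{Introduction}

A tree decomposition supports dynamic programming as long as its bags are simple enough. Treewidth asks for small bags, and so it only applies to sparse graphs. The \emph{tree-independence number}~\cite{Yolov,DMS2} asks instead that no bag contain a large independent set. Yolov~\cite{Yolov} introduced an even more permissive parameter, now known as \emph{induced matching treewidth} and denoted by $\tmu$. It asks that no bag meet all edges of a large induced matching. Bounded $\tmu$ is enough to solve \textsc{Max Weight Independent Set} (\textsc{MWIS}) and many related problems in polynomial time~\cite{Yolov,BFK}, so one would like to know in which classes it is bounded.

Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS3} proved that $H$-induced-minor-free graphs have bounded tree-independence number if and only if $H$ is an induced minor of some $K_{2,q}$, of the 4-wheel $W_4$, or of $K_5^-$, the graph $K_5$ minus an edge. Mitsou, Rz\k{a}\.zewski, and Stamoulis~\cite{MRS} found the corresponding dichotomy for $\tmu$. They also discovered that the list of bounded cases grows when the input graphs are assumed to have minimum degree at least 2, and grows again when they are assumed to be 2-connected; see Table~\ref{tab}.

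Let us write $\vee$ for the join and $+$ for the disjoint union of graphs. The \emph{$q$-windmill} is $K_1\vee qK_2$, and $\Kh{q}$ is $K_2\vee(K_2+qK_1)$. The classification for 2-connected graphs in~\cite[Theorem 1.5]{MRS} leaves open the graphs $\Kh{q}$ with $q\ge2$. The case $q=1$ is derived there from a structure theorem of B{\l}asiok, Kami\'nski, Raymond, and Trunck~\cite{BKRT}.

\begin{conjecture}[{\cite[Conjecture 1.6]{MRS}}]\label{conj}
For each $q\ge1$, there is a bound on $\tmu(G)$ over all 2-connected graphs $G$ with no induced minor $\Kh{q}$.
\end{conjecture}

\subsection*{Our results.}

We prove Conjecture~\ref{conj} as a part of a more general result. It involves the \emph{$q$-paddlewheel}
\[
\Pi_q\coloneqq K_2\vee qK_2,
\]
which consists of $q$ copies of $K_4$ sharing one edge. Both the $q$-windmill and $\Kh{q-1}$ are induced subgraphs of $\Pi_q$.

\begin{theorem}\label{thm:bounds}
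There is an absolute constant $c$ such that the following hold for every $q\ge1$ and every graph $G$.
\begin{enumerate}[(1.)]
\item If $G$ is 2-connected and $\Kh{q}$-induced-minor-free, then $\tmu(G)\le c(q+1)$.
\item If $G$ is 2-connected, has minimum degree at least 3, and is $\Pi_q$-induced-minor-free, then $\tmu(G)\le cq$.
\item If $G$ has minimum degree at least 2 and is $q$-windmill-induced-minor-free, then $\tmu(G)\le cq$.
\end{enumerate}
\end{theorem}

All three bounds are optimal up to the value of $c$; see Section~\ref{sec:unbounded}. Our proof gives $c=10^{11}$, and we have not tried to optimize it. The previous bound in the third item was $36q^3+2q$~\cite[Theorem 6.1]{MRS}.

\begin{table}[t]
\centering\small
\begin{tabular}{l||l|l}
\toprule
Input graphs & Bounded cases besides $K_{2,q}$, $W_4$, $K_5^-$ & Reference\\ \midrule\midrule
all & $K_1\vee(K_2+qK_1)$, $qK_2$ & \cite{MRS}\\
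minimum degree $\ge2$ & windmills & \cite{MRS}\\ \midrule
2-connected & windmills, $\Kh{q}$ & Theorem~\ref{thm:two}\\
2-connected, minimum degree $\ge 3$ & paddlewheels & Theorem~\ref{thm:three}\\
3-, 4-, or 5-connected & paddlewheels & Theorem~\ref{thm:three}\\
\bottomrule
\end{tabular}
\caption{Excluding $H$ as an induced minor bounds $\tmu$ exactly when $H$ is an induced minor of a listed graph, for some $q$.}\label{tab}
\end{table}

\paragraph{Dichotomy theorems.}
The first item of Theorem~\ref{thm:bounds} completes the picture for 2-connected graphs.

\begin{theorem}\label{thm:two}
The 2-connected $H$-induced-minor-free graphs have bounded induced matching treewidth if and only if $H$ is an induced minor of $K_{2,q}$, $W_4$, $K_5^-$, the $q$-windmill, or $\Kh{q}$, for some $q$.
\end{theorem}

The second item shows that the list grows once more at connectivity 3. After that, no new planar graph ever appears.

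\begin{theorem}\label{thm:three}
Let $k\in\{3,4,5\}$. The $k$-connected $H$-induced-minor-free graphs have bounded induced matching treewidth if and only if $H$ is an induced minor of $K_{2,q}$, $W_4$, $K_5^-$, or $\Pi_q$, for some $q$. The same equivalence holds for 2-connected graphs of minimum degree at least 3. If $H$ is planar, it also holds for every $k\ge6$.
\end{theorem}

For $k\ge6$ the assumption of planarity cannot be removed, since every 6-connected graph has a $K_5$ minor. We do not classify non-planar graphs $H$ in this range.

\paragraph{Algorithmic consequences and separators.}
Gartland and Lokshtanov~\cite{Gartland} conjectured that excluding a planar induced minor makes \textsc{MWIS} and related problems tractable, and gives balanced separators dominated by few vertices. The algorithmic statement is false in general unless $\mathsf{P}=\mathsf{NP}$~\cite{BC,CMPR}. Our results confirm both statements for every $\Kh{q}$. We also solve unweighted \textsc{Max Independent Set} in polynomial time in $\Pi_q$-induced-minor-free graphs, with no assumption on connectivity. For windmills this is due to Bonnet, Duron, Geniet, Thomass\'e, and Wesolek~\cite{BDGTW}.

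\paragraph{The method.}
The bound for windmills in~\cite{MRS} comes from a BFS-layering, which supplies one connected set dominating an induced matching. We need two disjoint such sets, and we take a different route. We find a large induced matching that no small separator cuts off from the main part of the graph, and build a local gadget at each of its edges. Submodularity lets us keep a constant fraction of the gadgets so that they overlap only in a common separator. Then we extend the gadgets into the main part. Either the extensions contain a paddlewheel, or they are adjacent to each other often enough to be split into the two dominating sets.

Several ingredients adapt known ideas. Havens are due to Seymour and Thomas~\cite{ST}, and a related duality for tree-independence number was given by Choi, Hilaire, Milani\v{c}, and Wiederrecht~\cite{CHMW}. The way we grow a forest in Lemma~\ref{lem:frame} follows Leaf and Seymour~\cite{LS}; see also~\cite{DJGT}. Claim~\ref{clm:dom} is a variant of an argument of Duchet and Meyniel~\cite{DM}. The only external results used in the proof of Theorem~\ref{thm:bounds} are Menger's theorem and its matroid form.

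\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and tools, and Section~\ref{sec:unbounded} describes the unbounded cases. We prove Theorem~\ref{thm:bounds} in Section~\ref{sec:main} and the dichotomies in Section~\ref{sec:dicho}. Applications are in Section~\ref{sec:algos} and open problems in Section~\ref{sec:outro}.

\section{Definitions and basic tools}\label{sec:prelim}

\paragraph{Graph theory.}
Graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. We identify components with their vertex sets. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them, and \emph{anticomplete} otherwise. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. The \emph{boundary} $\partial X$ is the set of vertices of $X$ with a neighbor outside $X$.

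An \emph{$X$--$Y$ path} meets $X$ exactly in its first vertex and $Y$ exactly in its last vertex. A \emph{$Y$-forest} is a subgraph that is a forest and has exactly one vertex of $Y$, the \emph{root}, in each component.

For $X,W\subseteq V(G)$, a set $I$ is \emph{$(X,W)$-linked} if there are $|I|$ disjoint paths that start in $X$, end in $I$, and have no vertex in $W$ except possibly the last one. We use the following theorem of Perfect, applied to the digraph obtained by directing each edge both ways and deleting the arcs with tails in $W$.

\begin{theorem}[Perfect~\cite{Perfect}]\label{thm:perfect}
The $(X,W)$-linked sets are the independent sets of a matroid. In particular, if $I$ and $J$ are $(X,W)$-linked and $|I|<|J|$, then so is $I\cup\{v\}$ for some $v\in J\setminus I$.
\end{theorem}

\paragraph{Induced minors.}
A \emph{model} of $H$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $H$, so that two branch sets are adjacent exactly when the corresponding vertices are. If a model exists, then $H$ is an \emph{induced minor} of $G$.

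A \emph{single paddle} is one connected set, and a \emph{double paddle} is a pair of disjoint adjacent connected sets. These sets are the \emph{blades} of the paddle. Two paddles are anticomplete if the unions of their blades are disjoint and anticomplete.

\begin{observation}\label{obs:model}
Consider a family of pairwise anticomplete paddles and two disjoint connected sets that avoid all blades and are both adjacent to every blade. If the family has $q+1$ double paddles, then $\Pi_q$ is an induced minor of $G$. If it has one double paddle and $q+1$ single ones, then $\Kh{q}$ is an induced minor of $G$.
\end{observation}
\begin{proof}
Merge one of the $q+1$ paddles into one of the two sets. The two sets become adjacent, and together with the other blades they form a model.
\end{proof}

\paragraph{Induced matching treewidth.}
A matching \emph{touches} $X$ if each of its edges has an end in $X$. Let $\mu(X)$ be the largest size of an induced matching of $G$ that touches $X$. The function $\mu$ is monotone and subadditive, and $\mu(X)\le|X|$. The parameter $\tmu(G)$ is the least $k$ such that $G$ has a tree decomposition with $\mu(X)\le k$ for every bag $X$. It does not increase when vertices are deleted.

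\paragraph{Havens.}
A \emph{haven of order $\theta$} assigns to every $T\subseteq V(G)$ with $\mu(T)\le\theta$ a component $\beta(T)$ of $G-T$, so that $\beta(T')\subseteq\beta(T)$ whenever $T\subseteq T'$. The next lemma adapts the usual construction of tree decompositions from balanced separators.

\begin{lemma}\label{lem:haven}
If $\theta\ge 0$ is an integer and $\tmu(G)>5\theta+3$, then $G$ has a haven of order $\theta$.
\end{lemma}
\begin{proof}
Let $m=4\theta+2$. Throughout, $\mu$ is computed in $G$. Call a connected set $D$ with $\mu(N(D))\le m$ \emph{bad} if $G[N[D]]$ has no tree decomposition in which some bag contains $N(D)$ and every bag $X$ has $\mu(X)\le5\theta+3$. Some component of $G$ is bad. Choose a minimal bad set $D$, let $S=N(D)$, and fix $v\in D$.

For every $T$ with $\mu(T)\le\theta$, some component $D_T$ of $G[D\setminus(T\cup\{v\})]$ has $\mu(N(D_T))>m$. Indeed, otherwise each of these components has a decomposition as above, by the minimality of $D$. Attaching them to the bag $S\cup(T\cap D)\cup\{v\}$ would show that $D$ is not bad. Taking $T=\emptyset$ gives $\mu(S\cup\{v\})>m$, so $\mu(S)=m$. Fix an induced matching $M$ of size $m$ touching $S$.

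Let $\mu(T)\le\theta$ and let $K$ be the component of $G-T$ containing $D_T$. In an induced matching of size $m+1$ touching $N(D_T)$, at least $m-\theta$ edges avoid $T\cup\{v\}$. These edges lie in $K$ and touch $S$. Together with the edges of $M$ lying in other components of $G-T$, they form an induced matching touching $S$. Hence at most $\theta$ edges of $M$ lie in other components. At most $\theta$ edges of $M$ meet $T$, so $K$ contains at least $m-2\theta>m/2$ edges of $M$. Thus we obtain a haven by letting $\beta(T)$ be the component of $G-T$ that contains more than half of the edges of $M$.
\end{proof}

Fix a haven $\beta$ of order $\theta$. A set $L$ is \emph{small} if $|\partial L|\le\theta$ and $\beta(\partial L)\cap L=\emptyset$. A connected set avoiding $\partial L$ is either contained in $L$ or disjoint from it. Hence
\begin{equation}\label{eq:small}
\text{if $\partial L\subseteq T$, $|T|\le\theta$, and $\beta(T)\not\subseteq L$, then $L$ is small.}
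\end{equation}
In particular, every set of at most $\theta$ vertices is small. The \emph{rank} $r(U)$ of a set $U$ is the minimum of $|\partial L|$ over all small sets $L\supseteq U$, or $\infty$ if there is none. The rank is monotone, and $r(U)\le |U|$ if $|U|\le\theta$.

\begin{lemma}\label{lem:submod}
Let $L,L'$ be small, with $|\partial L|+|\partial L'|\le\theta$. Then $L\cup L'$ and $L\cap L'$ are small, and
\[
|\partial(L\cup L')|+|\partial(L\cap L')|\le|\partial L|+|\partial L'|.
\]
Consequently, $r(U\cup U')+r(U\cap U')\le r(U)+r(U')$ whenever $r(U)+r(U')\le\theta$.
\end{lemma}
\begin{proof}
Both boundaries on the left are contained in $T=\partial L\cup\partial L'$, and a vertex lying in both of them is in $\partial L\cap\partial L'$. This gives the inequality. The set $\beta(T)$ avoids $L\cup L'$, so \eqref{eq:small} applies. For the last statement, take sets $L,L'$ attaining $r(U)$ and $r(U')$.
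\end{proof}

\section{Families of unbounded induced matching treewidth}\label{sec:unbounded}

We use three constructions from~\cite{MRS}. The graph $M_\ell$ is $\ell K_2\vee\ell K_2$. The graph $K_{\ell,\ell}\odot K_1$ is obtained from $K_{\ell,\ell}$ by attaching a leaf to every vertex. The graph $K^\circ_{\ell,\ell}$ is obtained from $K_{\ell,\ell}$ by fixing a perfect matching and joining the ends of each of its edges by a new path with three internal vertices.

\begin{proposition}[{see \cite[Proposition 2.1 and Lemma 3.1]{MRS}}]\label{prop:known}
Each of $M_\ell$, $K_{\ell,\ell}\odot K_1$, and $K^\circ_{\ell,\ell}$ has induced matching treewidth at least $\ell$. A class of bounded maximum degree and unbounded treewidth has unbounded induced matching treewidth.
\end{proposition}

For $q\ge2$, the graph $M_{q-1}$ is 3-connected and has no independent set of size $q$. So it has none of $\Kh{q}$, $\Pi_q$, and the $q$-windmill as an induced minor. Thus the bounds in Theorem~\ref{thm:bounds} cannot be lower than $q-1$.

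\begin{lemma}\label{lem:unbounded}
Let $k\ge2$ and suppose that the $k$-connected $H$-induced-minor-free graphs have bounded induced matching treewidth. Then the following hold.
\begin{enumerate}[(1.)]
\item If $k\le5$, then $H$ is planar.
\item $H=K_t\vee H_1\vee H_2$ for some $t\ge0$, where each $H_i$ has maximum degree at most 1 and either is disconnected or has no vertices.
\item If both $H_1$ and $H_2$ have vertices, then both are edgeless.
\item If $k=2$, then $\Pi_2$ is not an induced subgraph of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1.) Divide every face of the icosahedron regularly into $\ell^2$ triangles. The resulting plane triangulations have no separating cycle of length at most 4, so they are 5-connected. They have maximum degree at most 6 and contain arbitrarily large grids. By Proposition~\ref{prop:known}, $H$ is an induced minor of one of them.

(2.) The graph $M_\ell$ is $2\ell$-connected, so $H$ has a model in some $M_\ell$. A branch set meeting both sides of the join is adjacent to all other branch sets. The branch sets inside the two sides give graphs $H_1$ and $H_2$ of maximum degree at most 1, complete to each other. If $H_i$ is connected, then it is complete and we merge it into $K_t$.

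(3.) The graph $H'=H_1\vee H_2$ has no universal vertex and has minimum degree at least 2. It has a model in some $K_k\vee(K_{\ell,\ell}\odot K_1)$, as these graphs are $k$-connected and have unbounded $\tmu$. The model avoids $K_k$, and no branch set consists of a single leaf. So we can remove all leaves from the branch sets and obtain a model in $K_{\ell,\ell}$. There, the union of two adjacent branch sets dominates the graph. Hence $H'$ has no induced $K_2+K_1$. As $H_1$ and $H_2$ are disconnected, they are edgeless.

(4.) The graphs $K^\circ_{\ell,\ell}$ are 2-connected, so it suffices to show that they contain no model of $\Pi_2$. Since $\Pi_2$ has minimum degree 3, every branch set of such a model contains a vertex of the biclique. A connected set with two vertices of the biclique meets both of its sides. So the two double paddles of the model both meet both sides and are not anticomplete, a contradiction.
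\end{proof}

\section{Paddlewheel-induced-minor-free graphs}\label{sec:main}

The main result of this section is the following.

\begin{theorem}\label{thm:main}
Let $q\ge1$ and let $G$ be a 2-connected graph with $\tmu(G)>10^{11}q$. Then either $G$ contains $\Pi_q$ as an induced minor, or $G$ has at least $q$ vertices of degree 2 and contains $\Kh{q}$ as an induced minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bounds} from Theorem~\ref{thm:main}]
Item (2.) is immediate. For (1.), apply Theorem~\ref{thm:main} with $q+1$; both outcomes contain $\Kh{q}$. For (3.), we may assume that $G$ is connected. Then $G'=K_1\vee G$ is 2-connected and has minimum degree at least 3. In a model of $\Pi_q$ in $G'$, the new vertex can only lie in the branch set of a universal vertex, so such a model would give the $q$-windmill in $G$. Hence (2.) applies to $G'$, and $\tmu(G)\le\tmu(G')$.
\end{proof}

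For the rest of the section, fix $G$ and $q$ as in Theorem~\ref{thm:main}, and set
\[
n=163q+240,\qquad w=10^6(n+15),\qquad\theta=36w.
\]
As $5\theta+3<10^{11}q$, Lemma~\ref{lem:haven} gives a haven $\beta$ of order $\theta$. Small sets and ranks refer to this haven.

\subsection{A well-spread induced matching}

\begin{lemma}\label{lem:matching}
There are a set $D$ and an induced matching $M$ of size $w$ touching $S\coloneqq N(D)$ such that $\mu(S)=w$, $D=\beta(S)$, the set $V(G)\setminus D$ is connected, and every small set $L$ meets at most $2|\partial L|$ edges of $M$.
\end{lemma}
\begin{proof}
Consider the sets $D$ such that $\mu(N(D))\le w$, $D=\beta(N(D))$, and $V(G)\setminus D$ is connected or empty. The set $V(G)$ is one of them. Choose a minimal one and let $S=N(D)$.

Suppose that $\mu(S)<w$. Pick $v\in D$ with a neighbor in $S$, or any vertex if $S=\emptyset$. Then $\beta(S\cup\{v\})$ is a component of $G[D]-v$. Its complement is connected, since all other components are adjacent to $v$. This contradicts the minimality of $D$. So $\mu(S)=w$, and in particular $D\neq V(G)$. Let $M$ be an induced matching of size $w$ touching $S$.

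Suppose that a small set $L$ with boundary $T$ meets more than $2|T|$ edges of $M$. Then $|T|<w$, and more than $|T|$ edges of $M$ lie inside $L\setminus T$. The set $D'=\beta(S\cup T)$ is contained in $D\setminus L$, so $N(D')\subseteq(S\setminus L)\cup T$. Take any induced matching touching $N(D')$. Its edges that avoid $T$ touch $S$ and lie outside $L$. Together with the edges of $M$ inside $L\setminus T$, they form an induced matching touching $S$, so there are fewer than $w-|T|$ of them. Hence $\mu(N(D'))<w$.

Let $D''$ consist of $D'$ and all components of $G-D'$ except the one containing $V(G)\setminus D$. Then $D''$ and its complement are connected, $D'\subseteq D''\subseteq D$, and $N(D'')\subseteq N(D')$. Therefore $D''=\beta(N(D''))$ and $\mu(N(D''))<w$. In particular $D''\ne D$, a contradiction.
\end{proof}

From now on $D$, $S$, and $M$ are as in Lemma~\ref{lem:matching}.

\subsection{Gadgets}

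Let $Y$ consist of one end of each of five edges of $M$, and let $M'$ be the set of the other edges of $M$. A \emph{pocket} is a connected set $P$ with $P\cap Y=\emptyset$ and $|N(P)|\le2$. A \emph{gadget} consists of a paddle, a $Y$-forest that avoids its blades, and, for each blade, two of its neighbors lying in different components of the forest. These two vertices are the \emph{contacts} of the blade.

\begin{lemma}\label{lem:gadget}
\leavevmode
\begin{enumerate}[(1.)]
\item If $ab\in M'$ meets no pocket, then there is a gadget with blades $\{a\}$ and $\{b\}$.
\item Every pocket contains the blades of a gadget whose paddle either is double or consists of one vertex of degree 2.
\end{enumerate}
\end{lemma}
\begin{proof}
(1.) We work in $G'=G-\{a,b\}$. Let $N_a$ and $N_b$ be the sets of neighbors of $a$ and $b$ in $G'$. There are two disjoint $N_a$--$Y$ paths. Otherwise, by Menger's theorem, a set $T$ of at most one vertex meets all such paths, and the component of $G-(T\cup\{b\})$ containing $a$ is a pocket. Similarly, there are two disjoint $N_b$--$Y$ paths and three disjoint $(N_a\cup N_b)$--$Y$ paths.

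By Theorem~\ref{thm:perfect}, we can build a $(Y,\emptyset)$-linked set by choosing first a vertex of $N_a$, then a vertex of $N_b$, and then a third vertex of $N_a\cup N_b$. By symmetry, assume that the third vertex is in $N_b$. Thus there are disjoint paths $R_0,R_1,R_2$, each meeting $Y$ exactly in its last vertex, such that $R_0$ starts in $N_a$ and $R_1,R_2$ start in $N_b$.

Let $Y'=Y\cup V(R_1)\cup V(R_2)$ and let $y_0$ be the last vertex of $R_0$. The set $\{y_0\}$ is $(N_a,Y')$-linked. So is some two-element subset of $Y'$, as we see by truncating two disjoint $N_a$--$Y$ paths. By Theorem~\ref{thm:perfect}, there are disjoint paths $R'_0,R_3$ that start in $N_a$ and meet $Y'$ exactly in their last vertices, with $R'_0$ ending at $y_0$. Now $R'_0\cup R_1\cup R_2\cup R_3$ is a $Y$-forest in which $R'_0$ is a component and $R_1,R_2$ lie in different components. The first vertices of the four paths are the contacts.

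(2.) Let $P$ be a minimal pocket inside the given one. Since $G$ is 2-connected and $|Y|=5$, the set $N(P)$ has exactly two vertices $x,x'$, and there are two disjoint $N(P)$--$Y$ paths. They avoid $P$ and form a $Y$-forest. If $|P|=1$, then $P$ is the required blade, with contacts $x,x'$.

Let $|P|\ge2$. Suppose that one vertex $v\in P$ meets all paths of $G[P]$ from a neighbor of $x$ to a neighbor of $x'$. Then each component of $G[P]-v$ is adjacent to at most one of $x,x'$, so it is a smaller pocket. Hence there are two disjoint such paths. Extend them to a partition of $P$ into two connected sets. These are the blades, both with contacts $x,x'$.
\end{proof}

For each $e\in M'$ we fix a gadget, with forest $F_e$, and a set $U_e$, as follows.
\begin{itemize}
\item If $e$ meets no pocket, we use Lemma~\ref{lem:gadget}~(1.), and $U_e$ consists of $e$ and the contacts.
\item Otherwise we fix a pocket $P_e$ meeting $e$, apply Lemma~\ref{lem:gadget}~(2.) to it, and set $U_e=N[P_e]$.
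\end{itemize}
In both cases $U_e$ is connected and contains $e$, the blades, and the contacts. Moreover, $r(U_e)\le6$. In the first case $|U_e|\le 6$. In the second case, $V(G)\setminus P_e$ has a boundary of size at most 2 and meets five edges of $M$, so it is not small. Hence $\beta(N(P_e))$ avoids $N[P_e]$, and $r(U_e)\le2$ by \eqref{eq:small}.

The forests of different gadgets may cross each other and other blades. The next lemma removes these overlaps.

\begin{lemma}\label{lem:sunflower}
There are distinct edges $e_1,\ldots,e_n\in M'$, a small set $L$ with boundary $Z$, and a $Z$-forest $F$ in $G[L]$ such that:
\begin{enumerate}[(a)]
\item $r(L)=|Z|\le6w$, and $U_{e_i}\subseteq L$ for all $i\in[n]$;
\item the paddles of $e_1,\ldots,e_n$ are pairwise anticomplete;
\item $F$ avoids the blades of these paddles, the two contacts of each blade lie in different components of $F$, and every component of $F$ contains a contact.
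\end{enumerate}
\end{lemma}
\begin{proof}
Every union of $Y$ and some sets $U_e$ has rank at most $6w$, so Lemma~\ref{lem:submod} applies throughout. Start with the set $Y$ and add the sets $U_e$, $e\in M'$, one at a time, always choosing one that increases the rank the most. By submodularity, the increments form a non-increasing sequence in $\{0,\ldots,6\}$. Split it into maximal runs of equal increments.

We claim that some run with increment $\rho\ge1$ has length at least $3s+n$, where $s$ is the rank just before this run. Otherwise the quantity $3\cdot\text{rank}+n$ grows by a factor of at most $3\rho+1$ during the run with increment $\rho$. It starts at no more than $n+15$, so it ends at no more than
\[
19\cdot16\cdot13\cdot10\cdot7\cdot4\cdot(n+15)=1106560\,(n+15)<3w/2.
\]
But the final union meets all edges of $M$, so its rank is at least $w/2$ by Lemma~\ref{lem:matching}. This proves the claim.

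Let $J$ be the set of edges in such a run and let $W$ be the union just before it, so $r(W)=s$. By the greedy choice and submodularity, adding one set $U_e$ to a union containing $W$ increases the rank by at most $\rho$. Adding all of them for $e\in J$ increases the rank of $W$ by exactly $\rho|J|$. Therefore
\begin{equation}\label{eq:skew}
r\Bigl(W\cup\bigcup_{e\in J'}U_e\Bigr)=s+\rho|J'|\qquad\text{for every }J'\subseteq J.
\end{equation}

Let $L_0$ be a maximal small superset of $W$ with $|\partial L_0|=s$, and let $X=\partial L_0$. For $e\in J$, let $L_e$ be a small superset of $W\cup U_e$ with $|\partial L_e|=s+\rho$. Since $|\partial(L_e\cap L_0)|\ge s$, Lemma~\ref{lem:submod} allows us to replace $L_e$ by $L_e\cup L_0$. So assume that $L_0\subseteq L_e$. For distinct $e,f\in J$, Lemma~\ref{lem:submod} and \eqref{eq:skew} give
\[
|\partial(L_e\cap L_f)|\le2(s+\rho)-(s+2\rho)=s,
\]
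so $L_e\cap L_f=L_0$ by maximality. Thus the sets $L_e\setminus L_0$ are pairwise disjoint.

At most $2s$ edges of $J$ meet $L_0$. Every vertex of $X$ has a neighbor outside $L_0$, and this neighbor lies in at most one set $L_e$. So $X\subseteq\partial L_e$ holds for all but at most $s$ edges $e\in J$. Hence we can choose $J'=\{e_1,\ldots,e_n\}\subseteq J$ such that every $e\in J'$ avoids $L_0$ and satisfies $X\subseteq\partial L_e$. Let $L=\bigcup_{e\in J'}L_e$. The set $\bigcup_{e\in J'}\partial L_e$ has at most $s+\rho n\le 6w$ vertices. It contains $Z=\partial L$, and $\beta$ of it avoids $L$, so $L$ is small. By \eqref{eq:skew} we have $r(L)\ge s+\rho n$. Consequently $Z=\bigcup_{e\in J'}\partial L_e$ and (a) holds.

Next, the blades of each $e\in J'$ lie in $L_e\setminus L_0$. This is clear if they are the ends of $e$. Otherwise $N[P_e]\subseteq L_e$, so $P_e$ avoids $\partial L_e\supseteq X$. As $P_e$ is connected and contains an end of $e$, it avoids $L_0$.

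For (b), consider distinct $e,f\in J'$. If neither meets a pocket, then their paddles are anticomplete because $M$ is induced. If, say, $e$ meets a pocket, then $N[P_e]\subseteq L_e$ is disjoint from $L_f\setminus L_0$, which contains the blades of $f$.

For (c), let $e\in J'$. From each contact of its gadget, follow $F_e$ towards the root and stop at the first vertex of $\partial L_e$. The path starts in $(L_e\setminus L_0)\cup X$, because a contact has a neighbor outside $L_0$. It heads for $Y\subseteq L_0$, and it can neither leave $L_e$ nor enter $L_0$ without reaching $\partial L_e$. So it does stop, at a vertex of $Z$, and all its earlier vertices lie in $L_e\setminus(L_0\cup Z)$. If two such paths for the same edge meet, then they coincide from there on. Paths for different edges can only share a last vertex in $X$. Hence the union $F$ of all these paths is a $Z$-forest, and it avoids all blades. The two contacts of a blade lie in different components of $F_e$, so they have different roots in $F$.
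\end{proof}

From now on $e_1,\ldots,e_n$, $L$, $Z$, and $F$ are as in Lemma~\ref{lem:sunflower}.

\subsection{Growing a forest}

We now extend $Z$ to a prescribed forest inside $D$, and link selected vertices of this forest to one connected set.

\begin{lemma}\label{lem:frame}
Let $\Phi$ be an abstract forest with $Z\subseteq V(\Phi)$ and $|V(\Phi)|\le7w$, with exactly one vertex of $Z$ in each component. Let $\emptyset\ne\Lambda\subseteq V(\Phi)\setminus Z$. Then $G$ has pairwise disjoint connected sets $A$ and $V_x$, for $x\in V(\Phi)$, such that:
\begin{enumerate}[(a)]
\item $V_z\cap L=\{z\}$ for $z\in Z$, while $A$ and all other sets $V_x$ are contained in $D\setminus L$;
\item $V_x$ and $V_{x'}$ are adjacent for every edge $xx'$ of $\Phi$;
\item $V_y$ is adjacent to $A$ for every $y\in\Lambda$, and $\bigcup_{y\in\Lambda}V_y$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R=\beta(S\cup Z)$, so $R\subseteq D\setminus L$. For $T\subseteq R$ with $|T|\le28w$, let $\gamma(T)=\beta(S\cup Z\cup T)$. This is defined because $\mu(S\cup Z\cup T)\le35w$, and it is a component of $G[R]-T$. Call the sets $\gamma(T)$ \emph{big}. For a big set $C$, let $\delta C=N(C)\cap R$; then $C=\gamma(\delta C)$. A big set $C$ is \emph{tight} if every big $C'\subsetneq C$ has $|\delta C'|>|\delta C|$. The set $R$ is tight, with $\delta R=\emptyset$.

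\begin{claim}\label{clm:grow}
Let $C$ be tight with $|\delta C|<14w$, let $v\in C$, and let $T_0=\delta C\cup\{v\}$. Then there are a tight set $C'\subseteq C\setminus\{v\}$ with $|\delta C'|=|T_0|$, and $|T_0|$ disjoint $T_0$--$\delta C'$ paths that avoid $C'$ and lie in $C\setminus\{v\}$ except for their first vertices.
\end{claim}
\begin{claimproof}
Let $C_0=\gamma(T_0)\subseteq C\setminus\{v\}$. Choose a minimal big set $C'\subseteq C_0$ with $|\delta C'|\le|T_0|$. Then $C'$ is tight, and $|\delta C'|=|T_0|$ because $C$ is tight.

Suppose that $T\subseteq R$ meets all $T_0$--$\delta C'$ paths of $G[R]$ and $|T|<|T_0|$. The sets $\gamma(T)$ and $C'$ intersect, as both contain $\gamma(T\cup\delta C')$. Every path of $G[R]$ from $T_0$ to $C'$ meets $\delta C'$, so $\gamma(T)$ avoids $T_0$. Hence $\gamma(T)\subseteq C_0\subsetneq C$, which contradicts the tightness of $C$.

By Menger's theorem, $G[R]$ has $|T_0|$ disjoint $T_0$--$\delta C'$ paths. They start outside $C'$ and stop at $\delta C'$, so they avoid $C'$. Since $\delta C'\subseteq C_0\cup T_0$, all their vertices but the first lie in $C_0$.
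\end{claimproof}

\begin{claim}\label{clm:link}
For $0\le j\le|Z|$, there are a tight set $C$ with $|\delta C|=j$, and $j$ disjoint paths of $G-C$ that start in $Z$ and end in $\delta C$.
\end{claim}
\begin{claimproof}
For $j=0$ take $C=R$. Suppose that $C$ works for some $j<|Z|$. We first show that $G$ has $|Z|$ disjoint $Z$--$C$ paths. Otherwise a set $T$ with $|T|<|Z|$ meets all such paths. The sets $\beta(T)$ and $C$ intersect, as both contain $\beta(S\cup Z\cup\delta C\cup T)$. So $\beta(T)$ avoids $Z$ and has a vertex outside $L$; hence it avoids $L$. By \eqref{eq:small}, $V(G)\setminus\beta(T)$ is a small superset of $L$ whose boundary lies in $T$. This contradicts $r(L)=|Z|$.

Thus some subset of $C$ of size $|Z|$ is $(Z,C)$-linked, and so is $\delta C$. By Theorem~\ref{thm:perfect}, $\delta C\cup\{v\}$ is $(Z,C)$-linked for some $v\in C$. The corresponding paths meet $C$ only in $v$. Extending them by the paths from Claim~\ref{clm:grow} gives the statement for $j+1$.
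\end{claimproof}

We maintain a tight set $C$ and $|\delta C|$ disjoint connected sets avoiding $C$, called \emph{strands}. Each strand contains one vertex of $\delta C$, its \emph{tip}. Initially the strands are the paths from Claim~\ref{clm:link} for $j=|Z|$, and $V_z$ is the one starting at $z$. This path contains no other vertex of $Z=\partial L$ and ends outside $L$, so $V_z\cap L=\{z\}$.

Claim~\ref{clm:grow} lets us create a new strand containing any chosen vertex $v\in C$: we extend $\{v\}$ and the old strands along the paths, and replace $C$ by $C'$. Only vertices of $C\subseteq R$ are added to strands. Every tip has a neighbor in $C$, so the new strand can be made adjacent to any one old strand. In this way we create a strand $V_x$ for each $x\in V(\Phi)\setminus Z$, in the order of distance from $Z$, so that (b) holds. Then we create $|\Lambda|$ more strands, each but the first adjacent to the previous one, and let $A$ be their union. There are at most $14w$ strands in total, and (a) holds.

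Let $T_1$ be the set of tips of the strands $V_y$ with $y\in\Lambda$, and let $T_2$ be the set of tips in $A$. Suppose that a set $T$ of fewer than $|\Lambda|$ vertices of $G[C\cup T_1\cup T_2]$ meets all $T_1$--$T_2$ paths of this graph. The set $C^*=\gamma(\delta C\cup T)\subseteq C\setminus T$ is connected, so for some $i\in\{1,2\}$ it has no neighbor in $T_i\setminus T$. Then $\delta C^*\subseteq(\delta C\setminus T_i)\cup T$ is smaller than $\delta C$, contradicting tightness.

Hence there are $|\Lambda|$ disjoint $T_1$--$T_2$ paths with interiors in $C$. Add the interior of each of them to the strand in which it starts. The set $C\cup T_1$ is connected, so we can add the remaining vertices of $C$ one by one to adjacent sets $V_y$ with $y\in\Lambda$. Now (c) holds.
\end{proof}

\subsection{Finding the induced minor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i\in[n]$, let $Z_i$ be the set of roots of the components of $F$ that contain contacts of the gadget of $e_i$. Thus $2\le|Z_i|\le4$. Fix $z_0\in Z_1$. We build a forest $\Phi$ from the edgeless graph on $Z$.
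\begin{itemize}
\item For $i\in[n]$ and $z\in Z_i$, attach a new leaf $y_{i,z}$ to $z$. Let $Q_i=\{y_{i,z}\mid z\in Z_i\}$.
\item For $n<i\le2n$, add a path $z_0a_ib_i$ and attach two leaves to each of $a_i$ and $b_i$. Let $Q_i$ be the set of these four leaves.
\end{itemize}
The sets $Q_i$ are disjoint; let $\Lambda$ be their union. As $|V(\Phi)|\le6w+10n\le7w$, Lemma~\ref{lem:frame} gives sets $A$ and $V_x$.

The \emph{$i$-th paddle} is the paddle of $e_i$ if $i\le n$, and the double paddle with blades $V_{a_i},V_{b_i}$ if $i>n$. Each of its blades defines a \emph{pair} in $Q_i$. For $i\le n$ this is $\{y_{i,z},y_{i,z'}\}$, where $z,z'$ are the roots of the two contacts of the blade. For $i>n$ it consists of the two leaves attached to $a_i$ or to $b_i$, respectively. So $Q_i$ is the union of one or two pairs, which may overlap.

Let $\Gamma$ be the graph on $\Lambda$ in which $yy'$ is an edge if $V_y$ and $V_{y'}$ are adjacent. By Lemma~\ref{lem:frame}~(c), $\Gamma$ is connected.

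\begin{claim}\label{clm:planar}
If $\Gamma$ has an induced matching of size $q+1$, then $G$ contains $\Pi_q$ as an induced minor.
\end{claim}
\begin{claimproof}
Let $A'$ be the union of $V(G)\setminus D$, all sets $U_{e_i}$, the set $V(F)$, the sets $V_z$ with $z\in\bigcup_iZ_i$, and all sets $V_{a_i},V_{b_i}$. This set is connected. Indeed, $V(G)\setminus D$ is connected, each $U_{e_i}$ is connected and meets $S$, each component of $F$ contains a contact, each of these sets $V_z$ contains a root of $F$, and $V_{z_0}\cup V_{a_i}\cup V_{b_i}$ is connected. By Lemma~\ref{lem:frame}, $A'$ is disjoint from $A$ and from every $V_y$ with $y\in\Lambda$, and each such $V_y$ is adjacent to both $A$ and $A'$. The induced matching gives $q+1$ pairwise anticomplete double paddles, so Observation~\ref{obs:model} applies.
\end{claimproof}

Assume from now on that $\Gamma$ has no such matching. In the next two claims, adjacency refers to $\Gamma$.

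\begin{claim}\label{clm:dom}
There is a connected set $B$ in $\Gamma$ such that $|B|\le3q$ and every edge of $\Gamma$ has an end in $N_\Gamma[B]$.
\end{claim}
\begin{claimproof}
Choose an edge and let $B$ consist of its ends. Suppose that some edge has no end in $N_\Gamma[B]$. Since $\Gamma$ is connected, there is such an edge $yy'$ with $y$ at distance 2 from $B$. Choose it, add to $B$ the vertices $y,y'$ and a neighbor of $y$ in $N_\Gamma(B)$, and repeat. The chosen edges form an induced matching, so there are at most $q$ of them.
\end{claimproof}

\begin{claim}\label{clm:color}
If $Q_i\cap B=\emptyset$, then $Q_i$ can be colored red and blue so that each pair gets both colors, and every blue vertex has a neighbor that is blue or lies outside $Q_i$.
\end{claim}
\begin{claimproof}
Call a vertex of $Q_i$ \emph{exposed} if it has a neighbor outside $Q_i$. By Claim~\ref{clm:dom}, every edge inside $Q_i$ has an exposed end. As $\Gamma$ has no isolated vertices, every unexposed vertex has an exposed neighbor in $Q_i$.

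Suppose that $|Q_i|=4$, so the two pairs are disjoint. If each pair has an exposed vertex, color one such vertex from each pair blue. Otherwise take a vertex of a pair with no exposed vertex, and one of its neighbors, which must lie in the other pair. Color these two blue. The remaining vertices are red.

Suppose that $|Q_i|\le3$. There is a coloring in which each pair gets both colors, and we are free to swap the colors. If at most one vertex is unexposed, make sure that it is red. Otherwise $Q_i$ consists of two unexposed vertices and an exposed vertex adjacent to both, and we make sure that the latter is blue.
\end{claimproof}

Fix such a coloring for each $Q_i$ that avoids $B$. For each blue vertex fix a neighbor as in Claim~\ref{clm:color}, its \emph{helper}. Each $Q_i$ has at most two blue vertices, and so at most two helpers. Two indices $i\neq j$ \emph{conflict} if a helper of one of $Q_i,Q_j$ lies in the other.

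For at least $n-3q=80(2q+3)$ indices $i\le n$, the set $Q_i$ avoids $B$. Color $Z$ red and blue uniformly at random. Such an index $i$ \emph{agrees} with this coloring if $z$ and $y_{i,z}$ have the same color for all $z\in Z_i$. This has probability at least $1/16$, so we can fix a coloring of $Z$ with at least $5(2q+3)$ agreeing indices. The conflict graph on these indices has an orientation with out-degrees at most 2, so it is 5-colorable. Hence we find $2q+3$ agreeing indices with no conflicts. We select a set $I$ of indices as follows.

\paragraph{Case A. At least $q+1$ of these indices have double paddles.}
Let $I$ consist of $q+1$ of them. Their paddles are pairwise anticomplete by Lemma~\ref{lem:sunflower}~(b).

\paragraph{Case B. At least $q+3$ of these indices have single paddles.}
Take $q+3$ of them. Their blades are distinct vertices of degree 2 in $G$. Since $3q+2(q+3)<n$, there is $j>n$ such that $Q_j$ avoids $B$ and the helpers of these indices. At most two of the $q+3$ indices conflict with $j$. Let $I$ consist of $j$ and $q+1$ indices that do not. The closed neighborhood of each single blade lies in some $U_{e_i}\subseteq L$, while $V_{a_j}$ and $V_{b_j}$ avoid $L$. So the paddles indexed by $I$ are again pairwise anticomplete.

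\medskip
It remains to find the two connected sets required by Observation~\ref{obs:model}. Let $\Lambda_{\rm red}$ be the set of red vertices of the sets $Q_i$ with $i\in I$. Let $\Lambda_{\rm blue}$ consist of $B$, the blue vertices of these sets, and their helpers. The two sets are disjoint, because $I$ has no conflicts and the sets $Q_i$ with $i\in I$ avoid $B$. Moreover, $\Lambda_{\rm blue}$ is connected in $\Gamma$: a blue vertex and its helper form an edge, and this edge has an end in $N_\Gamma[B]$.

Let $Z_I$ be the union of the sets $Z_i$ over $i\in I\cap[n]$. For $z\in Z_I$, let $F_z$ be the component of $F$ with root $z$. Define
\begin{align*}
X_{\rm red}&=A\cup\bigcup_{y\in\Lambda_{\rm red}}V_y\ \cup\bigcup_{z\in Z_I\text{ red}}(V_z\cup F_z),\\
X_{\rm blue}&=\bigcup_{y\in\Lambda_{\rm blue}}V_y\ \cup\bigcup_{z\in Z_I\text{ blue}}(V_z\cup F_z).
\end{align*}
By Lemma~\ref{lem:frame}~(a) and Lemma~\ref{lem:sunflower}~(c), these sets are disjoint and avoid the blades indexed by $I$. Both are connected. Indeed, every $V_y$ with $y\in\Lambda$ is adjacent to $A$, the set $\Lambda_{\rm blue}$ is connected in $\Gamma$, and for $z\in Z_i$ the connected set $V_z\cup F_z$ is adjacent to $V_{y_{i,z}}$, where $y_{i,z}$ has the color of $z$.

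Finally, the pair of each blade has both colors. For $i\le n$, this means that one contact of the blade is in $X_{\rm red}$ and the other is in $X_{\rm blue}$. For $i>n$, the blade is adjacent to $V_y$ for both vertices $y$ of its pair. So every blade indexed by $I$ is adjacent to both sets. Observation~\ref{obs:model} gives $\Pi_q$ in Case~A and $\Kh{q}$ in Case~B, where we have also found at least $q$ vertices of degree 2.
\end{proof}

\section{Dichotomies for one excluded induced minor}\label{sec:dicho}

Excluding $K_{2,q}$, $W_4$, or $K_5^-$ as an induced minor bounds the tree-independence number~\cite{DMS3}, which is an upper bound on $\tmu$. Together with Theorem~\ref{thm:bounds}, this gives all bounded cases of Theorems~\ref{thm:two} and~\ref{thm:three}. For the converse we use one more lemma.

\begin{lemma}\label{lem:planarH}
Let $k\ge2$, let $H$ be planar, and suppose that the $k$-connected $H$-induced-minor-free graphs have bounded induced matching treewidth. Then $H$ is an induced subgraph of $K_{2,q}$, $W_4$, $K_5^-$, or $\Pi_q$, for some $q$.
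\end{lemma}
\begin{proof}
Write $H=K_t\vee H_1\vee H_2$ as in Lemma~\ref{lem:unbounded}. Being planar, $H$ has no subgraph $K_{3,3}$ or $K_5$.

If both $H_1$ and $H_2$ have vertices, then $H=K_t\vee K_{a,b}$ with $2\le a\le b$, and so $a=2$. For $t=0$ we get $K_{2,b}$. For $t\ge1$, avoiding $K_{3,3}$ forces $b=2$ and $t=1$, so $H=W_4$.

Otherwise we may assume that $H=K_t\vee H_1$. If $t\le2$, then $H$ is an induced subgraph of a paddlewheel. If $t\ge3$, then $H$ has at most five vertices, and it is $K_3$, $K_4$, or $K_5^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $k$-connected graphs, combine Lemma~\ref{lem:unbounded}~(1.) and Lemma~\ref{lem:planarH}. The 2-connected graphs of minimum degree at least 3 include all 3-connected graphs, so the same list is necessary for them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:unbounded}~(1.) and Lemma~\ref{lem:planarH}, we only need to consider induced subgraphs $H$ of a paddlewheel. So $H=K_t\vee H_1$, where $t\le2$ and $H_1$ has maximum degree at most 1. If $t\le1$, then $H$ is an induced subgraph of a windmill. If $t=2$, then $H_1$ has at most one edge by Lemma~\ref{lem:unbounded}~(4.), and $H$ is an induced subgraph of some $\Kh{q}$.
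\end{proof}

\section{Algorithmic consequences}\label{sec:algos}

The problem $(\tw\le t,\psi)$-\textsc{MWIS} asks for a maximum-weight induced subgraph of treewidth at most $t$ that satisfies a fixed $\mathsf{CMSO}_2$ sentence $\psi$. The problem \textsc{Max Induced $H$-Colorable Subgraph} asks for an induced subgraph with a list homomorphism to a fixed simple graph $H$, of maximum revenue. They include \textsc{MWIS}, \textsc{Feedback Vertex Set}, \textsc{Odd Cycle Transversal}, and \textsc{List $k$-Coloring}. A class has \emph{$t$-dominated balanced separators} if every graph $G$ in it, with any non-negative vertex weights, has a set $X$ of at most $t$ vertices such that each component of $G-N[X]$ has at most half of the total weight.

Let $\mathcal G$ be a hereditary class whose 2-connected members satisfy $\tmu\le t$, where $t\geq 1$. It is shown in~\cite[Sections 8 and 9]{MRS}, using~\cite{Yolov,BFK}, that both problems are solvable in polynomial time in $\mathcal G$, and that $\mathcal G$ has $2t$-dominated balanced separators. So Theorem~\ref{thm:bounds} gives the following.

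\begin{corollary}
For every fixed $q$, the problems $(\tw\le t,\psi)$-\textsc{MWIS} and \textsc{Max Induced $H$-Colorable Subgraph} are solvable in polynomial time in $\Kh{q}$-induced-minor-free graphs. These graphs have $\Oh(q)$-dominated balanced separators.
\end{corollary}

For unweighted independent sets we can also remove vertices of degree 2, and so handle paddlewheels.

\begin{corollary}
For every fixed $q$, \textsc{Max Independent Set} is solvable in polynomial time in $\Pi_q$-induced-minor-free graphs.
\end{corollary}
\begin{proof}
We may assume that $q\ge2$. We compute the independence number $\alpha(G)$ by repeatedly passing to a smaller induced minor. If a vertex $v$ has degree at most 2 and $N(v)$ is a clique, we delete $N[v]$. If $v$ has exactly two neighbors and they are non-adjacent, we contract $N[v]$ to one vertex. Both standard reductions decrease $\alpha$ by exactly 1.

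Otherwise $G$ has minimum degree at least 3. Take a block $B$ with at most one cutvertex. It is 2-connected and has at most one vertex of degree 2, so $\tmu(B)\le10^{11}q$ by Theorem~\ref{thm:main}. Thus we can compute $\alpha$ of any induced subgraph of $B$ in polynomial time~\cite{Yolov}. If $B$ has no cutvertex, or its cutvertex $v$ satisfies $\alpha(B-v)=\alpha(B)$, then $\alpha(G)=\alpha(B)+\alpha(G-V(B))$. Otherwise $\alpha(G)=\alpha(B-v)+\alpha(G-V(B-v))$.
\end{proof}

\section{Conclusion}\label{sec:outro}

The classification remains open for non-planar $H$ and connectivity $k\ge6$. It is of a different nature: already for $H=K_t$, it includes deciding for which $k$ there are $k$-connected $K_t$-minor-free graphs of arbitrarily large treewidth.

We also do not know the best constant in Theorem~\ref{thm:bounds}, where our lower bound is only $q-1$. Finally, it would be interesting to extend the algorithm for $\Pi_q$-induced-minor-free graphs to weighted instances, in which vertices of degree 2 cannot simply be contracted.

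\end{document}
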